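\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\theoremstyle{remark}
\newtheorem{example}{\it Example}
\newtheorem*{definition}{\sc Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\corank}{corank}

\begin{document}
\title[Simple singularities of integrable systems]
{Simple singularities of integrable systems\\ and symmetric spaces}
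\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider germs of holomorphic integrable systems whose singular fibre has only simple curve singularities in codimension one. We prove that, in any number of degrees of freedom, such a germ is induced from a Slodowy slice of a split symmetric pair, whose coroots are the vanishing cycles. It follows that the germ is pyramidal, that its monodromy factors through a Hecke algebra, and that its Brieskorn modules are free in all degrees.
\end{abstract}
\maketitle

\section*{Introduction}

Simple critical points of functions are named after Dynkin diagrams. By the theorem of Brieskorn and Slodowy, their deformations are found inside the corresponding Lie algebras (\cite{Br,Sl}). This paper proves a theorem of that kind for integrable systems.

An \emph{integrable system} will mean a holomorphic germ
$$f=(f_1,\dots,f_n):(\C^{2n},0)\to(\C^n,0),\qquad \{f_i,f_j\}=0,$$
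whose fibre $L=f^{-1}(0)$ is reduced of dimension $n$. We call it \emph{simple} if, outside a subset of codimension two, $L$ is smooth or is locally the product of a manifold and a plane curve singularity of type $A$, $D$ or $E$. For $n\ge2$, no condition is imposed at the origin.

Consider for instance $f_1=p_1q_1+p_2q_2$ and $f_2=p_1q_2+(p_2q_1)^2$. The surface $L$ is singular along two lines, with a tacnode as transversal section. We shall see that at the origin, where the lines meet, $L$ is a slice of the cone of nilpotent symmetric $4\times4$ matrices.

Normal forms are known for non-degenerate singular points (\cite{Ve}). The classifications of degenerate ones in \cite{Ka,HO} concern corank one. In arbitrary corank, Garay \cite{Ga} studied the vanishing cycles of the Milnor fibre $V$, and Garay and van Straten \cite{GS1} related $b_1(V)$ to the deformations of $L$. These two results concern degree one, and they assume that $f$ is pyramidal, a finiteness condition on the orbits of the flows. In higher degrees one would like the \emph{Brieskorn modules} $H^p(C_f)$, recalled in \ref{SS:statement}, to be free. The absence of torsion in $H^2(C_f)$ is the hypothesis of the quantisation theorem of \cite{GS2}, and freeness in all degrees was conjectured for the Mumford systems in \cite{NS}.

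To a simple system we attach a semisimple Lie algebra $\fg$ of rank $b_1(V)$, with Weyl group $W$ and split decomposition $\fg=\fk\oplus\fp$. We show that
\begin{enumerate}
\item up to a smooth factor, $f$ is a base change of the invariant map $\fp\to\fh/W$ restricted to a slice at a nilpotent element; in particular its flows are Lax equations;
\item $f$ is pyramidal, $L$ is weighted homogeneous, and only finitely many germs $L$ occur for given $n$ and $b_1(V)$;
\item the monodromy on $H_*(V)$ factors through the Hecke algebra of $W$ at $q=-1$;
\item for every $p$, the module $H^p(C_f)$ is free of rank $b_p(V)$, and $b_p(V)$ is the dimension of the $p$-th Lagrangian de Rham cohomology group of $L$.
\end{enumerate}
The equivalence in (1) is biholomorphic and forgets the symplectic form. We give a necessary condition on the nilpotent element, but we do not decide in every type which elements satisfying it occur.

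Several ideas are borrowed. The relation between simple curves and split pairs, which is the case $n=1$ of (1), is due to Sekiguchi and Shimizu \cite{SS,Se}. The role of the $2$-torsion of a maximal torus comes from Thorne's work on $2$-descent \cite{Th}. Our computation of $H_1(V)$ follows Garay's method \cite{Ga}, and the folded root system is modelled on Namikawa's Weyl group \cite{Na}. The Hecke algebra was found by Grinberg for the map $\fp\to\fh/W$ itself \cite{Gri}. Statement (4) is deduced from (1) through the work of Levasseur and Stafford \cite{LS}.

Homology has integer coefficients unless others are indicated.

\section{Slices of a split symmetric pair}

\subsection{The invariant map}\label{SS:pair}
Let $G$ be a simply connected semisimple group of rank $m$, and $T$ a maximal torus with Lie algebra $\fh$. Let $W$ be the Weyl group and $Q$ the coroot lattice, so that $T[2]=Q/2Q$. Let $\theta$ be an involution of $G$ acting on $T$ by inversion. Put $K=G^\theta$ and let $\fg=\fk\oplus\fp$ be the eigenspace decomposition. The invariant polynomials define a map
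$$\chi:\fp\to\fc=\fh/W.$$
We use the following results of Kostant and Rallis \cite{KR}. The map $\chi$ is flat, and each fibre has dimension $\dim\fk$ and consists of finitely many $K$-orbits. It is a submersion at $v$ exactly when $v$ is regular in $\fg$, or equivalently when the centraliser $\fk^v$ vanishes. The fixed group $K_\theta$ of $\theta$ in the adjoint group is transitive on the regular nilpotent elements of $\fp$.

A nilpotent $e\in\fp$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,e')$ with $e'\in\fp$. The \emph{slice} $\fs_e=e+\fp^{e'}$ is transversal to the $K$-orbits, and $\chi|_{\fs_e}$ is weighted homogeneous with positive weights. For regular $e$ it is an isomorphism $\fs_e\simeq\fc$, whose inverse is called a Kostant section.

A superscript $\circ$ denotes the part lying over the complement of the discriminant. One has $\fp^\circ=K\times^N\fh^\circ$, where $N=N_K(\fh)$ is an extension of $W$ by $T[2]$. The fibre through $y\in\fh^\circ$ is therefore $K/T[2]$. This gives a homomorphism $\lambda$ from its first homology group to $T[2]$, which is locally constant in $y$.

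\begin{lemma}\label{L:node}
Let $y$ be a general point of the mirror of a root $a$. The fibre of $\chi$ through $y$ is singular exactly along $Ky$, where $\chi$ is a trivial family of smoothings $pq=t$ of a node. The map $\lambda$ sends the vanishing cycle to the class of $a^\vee$.
\end{lemma}
\begin{proof}
Passing to the centraliser of $y$ reduces the statement to the determinant of traceless symmetric $2\times2$ matrices. The vanishing cycle is traced by the rotations of angle between $0$ and $\pi$, and the rotation of angle $\pi$ is $a^\vee(-1)$.
\end{proof}

\subsection{Periods of a simple curve singularity}
Let $g_0(p,q)$ be a simple singularity in weighted homogeneous form. Let $g_u=g_0+\sum u_i\varphi_i$ be its unfolding by a monomial basis of the Milnor algebra, with $\varphi_1=1$. Put
$$F_u=\{g_u=0\},\qquad \tilde F_u=\{z^2+g_u=0\}.$$
For general $u$, the vanishing cycles in $Q_0=H_2(\tilde F_u)$ form a simply laced root system $R_0$, with Weyl group $W_0$ and Coxeter number $h$. The class of $dp\wedge dq/z$ in $\fh_0=\Hom(Q_0,\C)$ identifies the parameter space with $\fc_0=\fh_0/W_0$ (\cite{Lo1}). We write $\FF_0\to\fc_0$ for the family of curves.

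A loop in $F_u$ bounds a chain in the plane, whose preimage in $\tilde F_u$ is a cycle modulo $2$. This defines an isomorphism
$$\nu_0:H_1(F_u,\Z/2)\to Q_0/2Q_0 .$$
It is locally constant over $\fh_0^\circ$, and it sends the vanishing cycle of a node to the corresponding root.

\begin{lemma}\label{L:period}
Let $g(p,q,t')$ be an unfolding of $g_0$, written in arbitrary coordinates, and put $t=(t',t_n)$. Let $\varpi(t)\in\fh_0$ be the multivalued class of $dp\wedge dq/z$ on the local surface $\{z^2=t_n-g\}$.
\begin{enumerate}
\item The class $\varpi$ defines a holomorphic germ $\kappa_0$ with values in $(\fc_0,0)$. The family of curves $\{g=t_n\}$ is isomorphic to $\kappa_0^*\FF_0$, compatibly with $\nu_0$.
\item If $t$ tends to a critical value along a path, the roots vanishing at the limit of $\varpi$ are those of the singular points of the limit fibre.
\item One has $\varpi(0,t_n)\sim t_n^{1/h}v$ with $v\in\fh_0^\circ$.
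\end{enumerate}
\end{lemma}
\begin{proof}
By versality, $g-t_n=g_{u(t)}(P,Q)$ in suitable coordinates $(P,Q)$. Let $y(t)\in\fh_0$ lie over $u(t)$. The forms $\varphi_i\,dP\wedge dQ/z$ generate the Brieskorn module of the family of surfaces (\cite{Gre}). Their classes are homogeneous $W_0$-equivariant polynomial maps $\Theta_i:\fh_0\to\fh_0$. Here $\Theta_1$ is the identity and the others have degree greater than one. Hence
$$\varpi(t)=\Psi_t(y(t)),\qquad \Psi_t=\sum c_i(t)\Theta_i,\qquad c_1(0)\ne0 .$$
Each $\Psi_t$ is an equivariant automorphism of $(\fh_0,0)$. This gives (2), (3) and the existence of $\kappa_0$.

The automorphisms $c_1^s\Theta_1+s\sum_{i>1}c_i\Theta_i$, $0\le s\le1$, join the identity to $\Psi_t$. On $\fc_0$ this isotopy is generated by vector fields tangent to the discriminant, and such fields lift to $\FF_0$ (\cite[Chapter 6]{Lo2}). Integrating the lifts gives $u^*\FF_0\simeq\kappa_0^*\FF_0$. This isomorphism comes from an isotopy, so it preserves $\nu_0$.
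\end{proof}

\subsection{Subregular slices}\label{SS:fold}
A group $\Gamma$ of automorphisms of the diagram of $R_0$ is \emph{admissible} if no two vertices of an orbit are joined. This only excludes the flip of $A_{2k}$. The image $\bar R_0$ of $R_0$ in the lattice of coinvariants $(Q_0)_\Gamma$ is then a reduced root system with the same Coxeter number. We call $R_0\to\bar R_0$ a \emph{folding}. The Weyl group of $\bar R_0$ is the centraliser $W_0^\Gamma$, generated by the products of the simple reflections in each orbit. Every root of $R_0$ is conjugate under $W_0^\Gamma$ to a simple root (\cite[\S11]{St}).

Let $\fg$ have coroot system $\bar R_0$, and identify $\fh$ with $\fh_0^\Gamma$ by an invariant scalar product. This gives a map $\fc\to\fc_0$.

\begin{proposition}\label{P:sub}
There is a nilpotent $e\in\fp$ such that $\fs_e\simeq\FF_0\times_{\fc_0}\fc$ over $\fc$. For any such $e$ and any such isomorphism, the restriction of $\lambda$ to the curves is $\nu_0$ followed by the projection to $Q/2Q$.
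\end{proposition}
\begin{proof}
For trivial $\Gamma$ the first assertion is proved in \cite{SS,Th}. We give an argument for the other types (compare \cite{Se}). By Lemma \ref{L:node} and semicontinuity, $\chi^{-1}(0)$ is singular in codimension one, so it contains a subregular element $e$. By \cite[\S\S8.7, 8.8]{Sl}, the slice $e+\fg^{e'}$ is isomorphic, as a graded family over $\fc$, to the pull-back of the surfaces $\tilde F_u$. Explicitly:
$$\begin{array}{ll}
B_r:& z^2=p^2+q^{2r}+u_1q^{2r-2}+\dots+u_r,\\
C_r:& z^2=pq^2+p^r+u_1p^{r-1}+\dots+u_r\quad(r\ge3),\\
F_4:& z^2=p^3+q^4+u_1pq^2+u_2q^2+u_3p+u_4,\\
G_2:& z^2=p^3+q^3+u_1pq+u_2.
\end{array}$$
Comparing coefficients, the graded automorphisms over $\fc$ with Jacobian $1$ form the groups $O_2$, $\Z/2$, $\Z/2$ and $S_3$. These are also the centralisers of the $\mathfrak{sl}_2$-triple in the adjoint group, which act faithfully on the slice and preserve the symplectic forms of the fibres (\cite[\S7]{Sl}). So every such automorphism comes from the centraliser.

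Both $-\theta$ and $z\mapsto-z$ act on the slice as reflections. Hence the latter equals $-c\theta$ for some $c$ in the centraliser. The element $(c\theta)^2$ lies in the centraliser and acts trivially, so $c\theta$ is an involution. Its $(-1)$-eigenspace contains $\{z=0\}$ and therefore maps onto $\fc$. Thus $c\theta$ is split, so it is conjugate to $\theta$, and its slice is $\{z=0\}$.

For the second assertion, note that each simple root $\alpha$ of $R_0$ corresponds under $\nu_0$ to the vanishing cycle of a node over the mirror of $\bar\alpha$. These cycles generate the homology modulo $2$, and Lemma \ref{L:node} computes $\lambda$ on them.
\end{proof}

\subsection{A freeness theorem}
Let $\fm\subset\C[\fc]$ be the ideal of the origin. For a nilpotent $e\in\fp$, let $\hat\OO$ be the $\fm$-adic completion of the ring of holomorphic germs $\OO_{\fp,e}$.

\begin{proposition}\label{P:free}
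The Lie algebra cohomology $H^*(\fk,\hat\OO)$ is a free $\C[[\fc]]$-module of finite rank. It maps onto $H^*(\fk,\hat\OO/\fm\hat\OO)$.
\end{proposition}
\begin{proof}
Let $\DD$ be the Weyl algebra of $\fp$. For a split pair, the ring
$$\mathcal A=\DD^K/(\DD\fk)^K$$
is simple. Indeed it is the algebra of radial parts by \cite[Theorem A]{LS}, and that algebra is simple (\cite{LS,BLNS}; split pairs are ``nice'' in their terminology).

The symbols of a basis of $\fk$ and the components of $\chi$ are $\dim\fp$ homogeneous polynomials on $T^*\fp$. They cut out the conormal bundles of the finitely many nilpotent orbits, so they form a regular sequence. This has two consequences. First,
$$H^*(\fk,\hat\OO)=\Ext^*_\DD(\DD/\DD\fk,\hat\OO),$$
so that $\mathcal A$ acts on this space. Secondly, $H^*(\fk,\hat\OO/\fm\hat\OO)$ is, up to a shift, the stalk of the solution complex of the holonomic module $\DD/(\DD\fk+\DD\fm)$. It is finite dimensional by Kashiwara's constructibility theorem. As $\hat\OO$ is flat and complete over $\C[[\fc]]$, its cochain complex is then homotopy equivalent to a finite complex of free modules of finite rank.

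Let $H$ be one of the cohomology modules and $\delta$ the discriminant. The gradients of the invariants act on $H$. They lift vector fields on $\fc$ which span the tangent spaces where $\delta\neq0$. The Fitting ideals of $H$ are stable under these fields, so $H[1/\delta]$ is projective. By local duality, a power of $\delta$ kills the local cohomology $H^i_\fm(H)$ for $i<m$.

The elements of $\C[\fc]$ act ad-nilpotently on $\mathcal A$, so $\mathcal A$ acts on the \v Cech complex computing $H^i_\fm(H)$. A module with non-zero annihilator over a simple ring vanishes. Hence $H^i_\fm(H)=0$ for $i<m$, and $H$ is free. Since all the cohomology modules are free, they commute with reduction modulo $\fm$.
\end{proof}

\section{Simple integrable systems}

\subsection{The critical locus}
Let $f:M\to B$ be a small representative of an integrable system, $\omega$ the symplectic form and $X_1,\dots,X_n$ the Hamiltonian fields. The orbit of a point under their local flows has dimension equal to the rank of $df$. Let $S$ be the critical locus and $Z$ the set of points of rank at most $n-2$.

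Write $f'=(f_1,\dots,f_{n-1})$. Where $f'$ is a submersion, there are Darboux coordinates in which
\begin{equation}\label{E:normal}
f=\bigl(p_1,\dots,p_{n-1},\,g(p_n,q_n,p_1,\dots,p_{n-1})\bigr).
\end{equation}
The singular points of $L\setminus Z$ form finitely many orbits of dimension $n-1$, and the image of $df$ is constant along each of them. After a general linear change of coordinates on $B$, the form \eqref{E:normal} therefore holds at every point of $L\setminus Z$. The definition given in the introduction can now be stated as follows.

\begin{definition}
The system is \emph{simple} if $\dim(L\cap Z)\le n-2$ and if, at each singular point of $L\setminus Z$, the function $g(p_n,q_n,0)$ has a simple critical point.
\end{definition}

From now on $f$ is simple. For $n=1$ our theorem reduces to Lemma \ref{L:period} and Proposition \ref{P:sub}, so we assume $n\ge2$.

Take general linear forms $l_1,\dots,l_n$ and put
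$$M'=\{l_1=\dots=l_{n-2}=0\},\qquad L'=L\cap M'.$$
Away from the origin, the surface $L'$ avoids $Z$ and $M'$ is transversal to the orbits in $L$. Near a point of $L'\setminus\{0\}$, the manifold $M$ is thus the product of $M'$ and a ball, compatibly with $f$.

On each branch of the singular curve of $L'$ choose a point $x_j\ne0$ and a small hypersurface $U_j\subset M'$ transversal to the branch at $x_j$. By \eqref{E:normal}, the map $f|_{U_j}$ is a family of curves as in Lemma \ref{L:period}. We index the objects attached to it by $j$, writing $F_j$, $\tilde F_j$, $R_j$, $\varpi_j$, and so on. Let $\Sigma\subset B$ be the union of the discriminants of these families. It meets the $t_n$-axis only at the origin.

\begin{lemma}\label{L:crit}
\begin{enumerate}
\item The set $Z$ has codimension at least $4$, and the cokernel $\MM$ of $df$ has the resolution
$$0\to\OO_M^n\xrightarrow{(X_i)}T_M\xrightarrow{df}\OO_M^n\to\MM\to0 .$$
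\item Let $U$ be a neighbourhood of $L'\setminus\{0\}$ in $M$. The orbit of any point of $M\setminus Z$ close enough to the origin meets $U$.
\item The discriminant of $f$ is $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $f|_Z$ has rank at most $n-2$, and by semicontinuity its fibres have dimension at most $n-2$. So $\dim Z\le2n-4$. In the same way $\dim S\le 2n-2$. A vector field killing $f$ is a unique combination of the $X_i$ outside $S$, and the coefficients extend by Hartogs' theorem.

(2) The map $(f,l_1,\dots,l_{n-1})$ is finite from a neighbourhood $\Omega$ of the origin in $S$ to a product of two polydiscs. An orbit of dimension $n-1$ in $\Omega$ is dense in an irreducible component of some $\Omega\cap f^{-1}(t)$, and this component maps onto the second polydisc. It therefore has a point over a fixed value $(0,\dots,0,c)$ with $c\ne0$. As $t\to0$, such points accumulate only on $L'\setminus\{0\}$. For orbits of dimension $n$, use the finite map $(f,l_1,\dots,l_n)$ on $M$.

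(3) By the resolution in (1), no component of the support $S$ of $\MM$ has codimension greater than two. So $S\setminus Z$ is dense in $S$, and (2) applies.
\end{proof}

\subsection{Vanishing cycles}\label{SS:cycles}
By Lemma \ref{L:crit}(3), the variety $f'^{-1}(0)$ is smooth outside $L\cap Z$. As $M'$ is general, $f'|_{M'}$ defines an isolated complete intersection singularity of dimension three.

Take $1\gg\varepsilon\gg\eta\gg\eta'$, with $|x_j|<\varepsilon$, and put
$$B=\{|t'|<\eta',\ |t_n|\le\eta\},\qquad E=\{x\in M':|x|\le\varepsilon,\ f(x)\in B\}.$$
The local product structure along $L'\setminus\{0\}$ shows that the fibres $V'_t$ of $E\to B$ are transversal to the sphere. It also shows that the closure of the set of critical points of $f|_E$ outside $S$ is finite over $B$. Hence $E\to B$ is a fibration outside a proper analytic subset $\Sigma^+\supset\Sigma$, and the fibres over $\Sigma^+\setminus\Sigma$ have isolated singularities.

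Fix a general $t'$, let $\ell\subset B$ be the disc over it, and put $Y=E\cap f^{-1}(\ell)$. This is a Milnor fibre of $f'|_{M'}$, so it is $2$-connected (\cite{Ha}). By the theorems of Bertini and Sard, $Y$ avoids $Z$, and $M'$ is transversal to the orbits through the points of $S\cap Y$. The critical locus of $f_n|_Y$ thus consists of isolated points and of smooth connected curves $\Delta\subset S$.

Along each $\Delta$, the function $f_n|_Y$ is locally a simple singularity in two variables which does not depend on the third. The flows transport this singularity along paths in $\Delta$. Each $\Delta$ reaches the sphere near a branch of the singular curve of $L'$. It then follows that branch, and so meets some $U_j$.

Take the base point $t^0=(t',\eta/2)$, write $V'=V'_{t^0}$, and consider the double cover
$$\tilde V=\{(x,z)\in Y\times\C: z^2=\eta/2-f_n(x)\}.$$
Cutting $\ell$ along $[\eta/2,\eta]$ divides $\tilde V$ into two pieces homotopy equivalent to $Y$, whose intersection retracts onto $V'$. Since $Y$ is $2$-connected,
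\begin{equation}\label{E:MV}
Q:=H_2(\tilde V)\simeq H_1(V')\simeq H_2(Y,V').
\end{equation}
The same construction applies to each $U_j$, where it reduces modulo $2$ to the map $\nu_j$.

Join $t^0$ to the critical values by a distinguished system of paths avoiding the cut. Then
$$Q^+:=\bigoplus_jQ_j=\bigoplus_xQ_x ,$$
where $x$ runs over the points at which the curves $\Delta$ meet the $U_j$, and $Q_x$ is the lattice of the root system $R_x$ of the singularity at $x$. Put $R^+=\bigsqcup_j R_j$.

Now compute $H_*(Y,V')$ by excision. An isolated critical point contributes only in degree $3$. A curve $\Delta$ contributes its homology with coefficients in the local system $Q_x$, shifted by two. It follows that $V'$ is connected and that
\begin{equation}\label{E:Q}
Q=\bigoplus_\Delta(Q_x)_{\Gamma_x}.
\end{equation}
Here one point $x$ is taken on each $\Delta$, and $\Gamma_x$ is the holonomy group of the local system. The map $Q^+\to Q$ induced by the inclusions $\tilde F_j\subset\tilde V$ is the evident surjection.

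\subsection{The root system}
Put $\fh=\Hom(Q,\C)\subset\fh^+=\Hom(Q^+,\C)$. We identify $\fh^+$ with $Q^+\otimes\C$ by the scalar product for which roots have square $2$.

By \eqref{E:normal}, the restriction of $\omega$ to $Y$ is locally $dp_n\wedge dq_n$. So $\omega/z$ is locally the pull-back of a holomorphic $2$-form on the surface $\{z^2=t_n-g\}$. It is therefore a closed holomorphic form on $\tilde V$. Its class restricts to $\varpi=(\varpi_j)\in\fh^+$, so that
$$\varpi(t)\in\fh .$$
This holds for $t$ near $t^0$, hence for all $t\notin\Sigma$ by analytic continuation. No root of $R^+$ vanishes on $\varpi(t)$.

\begin{proposition}\label{P:roots}
\begin{enumerate}
\item The image $\bar R$ of $R^+$ in $Q$ is a reduced root system with root lattice $Q$. Each $R_j$ maps onto an irreducible component of $\bar R$ by a folding.
\item Let $W$ be the Weyl group of $\bar R$. Then $\varpi$ defines a holomorphic germ $\kappa:(B,0)\to(\fh/W,0)$ through which the $\kappa_j$ factor. The preimage of the discriminant is $\Sigma$.
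\item At a general point of $\Sigma$, with limit period $y$, the local monodromy of $\varpi$ is a Coxeter element of the stabiliser $W_y$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The holonomy.} The monodromy of $Q^+$ around a critical value $u\in\ell$ is a product $c_u=\prod c_x$ of Coxeter elements. It runs over the points $x$ with value $u$, whose root systems are mutually orthogonal. Transport along $\Delta$ preserves the $c_x$.

The group $\Gamma_x$ fixes the regular vector $\varpi|_{Q_x}$. It therefore fixes a real regular vector, so it preserves a system $\Pi_x$ of simple roots. It is admissible. Otherwise $c_x$ would be a $(2k+1)$-cycle commuting with the longest element of $S_{2k+1}$, whereas the centraliser of such a cycle has odd order.

By Lemma \ref{L:period}(3), the element $c_x\in W_x^{\Gamma_x}$ has a regular eigenvector in $\fh_x^{\Gamma_x}$ whose eigenvalue is a primitive $h$-th root of unity. So it is a Coxeter element of $W_x^{\Gamma_x}$ (\cite[Theorem 4.2]{Sp}).

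Choose the $\Pi_x$ compatibly with transport. Their union $\Pi$ is a basis of $Q^+$. Transport divides it into classes, which we call \emph{cells}. The roots in a cell are mutually orthogonal, and by \eqref{E:Q} the group $Q$ is free on the cells.

\emph{The group.} For a cell $I$, put $\beta_I=\sum_{\alpha\in I}\alpha$ and $\sigma_I=\prod_{\alpha\in I}s_\alpha$. We claim that $\beta_I\in\fh$.

By \eqref{E:Q}, a vector $v$ lies in $\fh$ exactly when its orthogonal projections $v_x\in Q_x\otimes\C$ are invariant under transport. Any invariant family $(v_x)$ occurs. The subspace $\fh$ is stable under $c_u$, because $Q^+\to Q$ commutes with monodromy. So it contains
$$(c_u-1)v=\sum_{f_n(x)=u}(c_x-1)v_x .$$
Each $c_x-1$ is invertible on $Q_x\otimes\C$ and commutes with transport, so the right-hand side can be made equal to $\beta_I$. This proves the claim.

For $v\in\fh$ and $\alpha\in I$ we have $\sigma_Iv=v-\alpha(v)\beta_I$. Thus the $\sigma_I$ generate a finite group $W$ which acts on $\fh$ as a reflection group. The action is faithful, since $\fh$ contains a regular vector of $\fh^+$. The group $W$ contains the $c_u$, and these generate the monodromy group over $B\setminus\Sigma$ by the theorem of Zariski and van Kampen. Hence $\varpi$ defines a bounded holomorphic map $B\setminus\Sigma\to\fh/W$, which extends to the map $\kappa$.

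\emph{The roots.} Let $\alpha\in R^+$. The holomorphic function $\prod_{w\in W}(w\alpha)(\varpi)$ vanishes at the origin and nowhere outside $\Sigma$. It therefore vanishes on a component of $\Sigma$, and so at a point of $\ell$. By Lemma \ref{L:period}(2), some $w\alpha$ lies in some $R_x$. By \ref{SS:fold} it follows that $R^+=W\Pi$.

The roots which vanish on the mirror of $\sigma_I$ in $\fh$ are exactly those of $\pm I$. Indeed, suppose that $\alpha\in wJ$ is such a root, where $J$ is a cell. Then $w\sigma_Jw^{-1}=\sigma_I$ on $\fh$, hence on $\fh^+$. So $\alpha$ lies in the span of $I$. As $I$ is an orthogonal subset of a basis of $Q^+$, we get $\alpha\in\pm I$.

In particular, the mirrors of $W$ are the traces on $\fh$ of those of $R^+$. The stabiliser of the limit period at $u$ is the product of the groups $W_x^{\Gamma_x}$, one for each $\Delta$ with value $u$. Assertions (2) and (3) will thus follow from (1).

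\emph{The diagram.} A chamber of $W$ lies in a chamber of $R^+$. Its walls correspond to translates $I_1,\dots,I_m$ of cells, consisting of positive roots, with $m=\dim\fh$. The roots vanishing at a point of a closed chamber form a standard parabolic subsystem, so the $I_i$ consist of simple roots. Every root is conjugate to one of them under the group generated by the $\sigma_{I_i}$. Hence the $I_i$ partition the simple roots of $R^+$, and their $m$ images form a basis of $Q$.

Since $\beta_{I_k}\in\fh$, the number of neighbours in $I_k$ of a vertex of $I_i$ depends only on $i$ and $k$. The diagram of $R^+$ is a forest. Given $\alpha,\alpha'\in I_i$, we can therefore extend $\alpha\mapsto\alpha'$, moving outwards from $\alpha$, to an isomorphism between their trees which preserves the partition. So the partition cuts out the orbits of an admissible group on the diagram of each $R_j$, and two diagrams meeting the same $I_i$ have the same folding. This proves (1).
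\end{proof}

\subsection{Statement of the main theorem}\label{SS:statement}
Let $G$ be the simply connected group with coroot system $\bar R$. We identify its Cartan algebra with $\fh$ by an invariant scalar product and use the notation of \ref{SS:pair}. Fibre products over $\fc$ are taken along $\kappa$.

\begin{theorem}
Let $f$ be a simple integrable system. There exist a nilpotent element $e\in\fp$ and a holomorphic germ $\phi:(\C^{2n},0)\to(\fs_e,e)$, with $\chi\circ\phi=\kappa\circ f$, which have the following properties.
\begin{enumerate}
\item The space $\fs_e\times_\fc B$ is smooth at $(e,0)$, and
$$(\phi,f):(\C^{2n},0)\to\fs_e\times_\fc B$$
is a submersion whose relative dimension is the rank of $df(0)$. In particular it is an isomorphism if $df(0)=0$.
\item There are holomorphic germs $A_i$ with values in $\fk$ such that
$$X_i(\phi)=[A_i,\phi].$$
\item For all $x$ near the origin,
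$$\corank df(x)=\dim\fk^{\phi(x)}=\corank d\chi(\phi(x)).$$
\end{enumerate}
\end{theorem}

\begin{example}
Suppose that $df(0)=0$ and that $L$ has normal crossings in codimension one. Then $\fg$ is a product of copies of $\mathfrak{sl}_2$, and exactly $n$ components of $e$ vanish. So $M\simeq\{a_ib_i=\kappa_i(t),\ 1\le i\le n\}$. Smoothness forces $\kappa_1,\dots,\kappa_n$ to be coordinates on $B$. Thus $f$ is equivalent to $(p_1q_1,\dots,p_nq_n)$.
\end{example}

\begin{example}
Let $\fg=\mathfrak{sl}_d$ and let $e$ have Jordan blocks $d_1\ge d_2\ge\cdots$. Then $\dim\fk^e=\sum(i-1)d_i$ and $\corank d\chi(e)=d-d_1$. By (3) there are at most two blocks. If $df(0)=0$, the germ $L$ is therefore the slice of the cone of nilpotent symmetric matrices at a matrix of type $(d-n,n)$.

For the system in the introduction, the transversal type is $A_3$. The Milnor fibre is a $\C^*$-bundle over a once punctured elliptic curve, so $b_1(V)=3$. By Corollary \ref{C:top} below, $\fg=\mathfrak{sl}_4$, and $e$ has type $(2,2)$.
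\end{example}

\begin{example}
Non-trivial foldings do occur. The resonance $f_1=2p_1q_1+p_2q_2$, $f_2=q_1p_2^2+p_1q_2^2$ has transversal type $A_5$, and $b_1(V)=3$ for the same reason. Hence $\fg=\mathfrak{so}_7$, and (3) shows that $e$ has type $(3,3,1)$.
\end{example}

We call $f$ \emph{pyramidal} if, for each $k$, the points of $L$ of rank at most $k$ form a set of dimension at most $k$. By the argument of Lemma \ref{L:crit}(1), this implies the condition of the same name in \cite{Ga}.

\begin{corollary}\label{C:top}
A simple integrable system is pyramidal, and $L$ is weighted homogeneous. The Milnor fibre $V$ is the product of a ball and a smooth affine fibre of $\fs_e\to\fc$, and $H_1(V)\simeq Q$. Only finitely many germs $L$ occur for given $n$ and $b_1(V)$. The monodromy on $H_*(V)$ factors through an action of the braid group of $W$ whose generators satisfy $(\sigma-1)^2=0$.
\end{corollary}
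\begin{proof}
The germ $L$ is the product of $\fs_e\cap\chi^{-1}(0)$ and a manifold. The preimage in $L$ of a nilpotent orbit $Kv$ has dimension $n-\dim\fk^v$, which is the rank of $df$ along it by (3). So $f$ is pyramidal.

The vector fields tangent to the fibres of $\fs_e\to\fc$ span the tangent spaces to the traces of the orbits. This map therefore satisfies Thom's condition and has a Milnor fibration over $\fc^\circ$. By homogeneity its Milnor fibre is the affine fibre. Up to a ball, the Milnor fibration of $f$ is induced from it by $\kappa$.

The hyperplane section theorem (\cite[\S1]{Ga}) gives $H_1(V)\simeq H_1(V')\simeq Q$. There are finitely many pairs $(\fg,Ke)$ of given rank, which proves the finiteness statement.

Finally, by Lemma \ref{L:node}, the complex of vanishing cycles at a general point of the discriminant is a shifted local system with trivial monodromy operator. So $\mathrm{can}\circ\mathrm{var}=0$, and $\sigma-1=\mathrm{var}\circ\mathrm{can}$ has square zero.
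\end{proof}

Let $C_f=\OO_{M,0}\otimes\bigwedge^*\C^n$ be the Koszul complex of the commuting fields $X_i$. It is $\OO_{B,0}$-linear. Its reduction $C_L$ modulo the maximal ideal $\fm_B$ is the Lagrangian de Rham complex of Sevenheck and van Straten \cite{SvS}.

\begin{corollary}
For a simple integrable system and for every $p$, the module $H^p(C_f)$ is free of rank $b_p(V)$, and
$$\dim H^p(C_L)=b_p(V).$$
If $df(0)$ has corank $c$, then $b_p(V)\ge\binom cp$.
\end{corollary}
\begin{proof}
For a pyramidal system, $H^p(C_f)$ is the stalk of a coherent sheaf on $B$ which restricts to the cohomology bundle of the Milnor fibration (\cite{Ga2}, \cite[Theorem 2]{GS2}). The flat complex $C_f$ is therefore quasi-isomorphic to a finite complex of free modules of finite rank whose differential $d$ vanishes modulo $\fm_B$. We must show that $d=0$.

By Hartogs' theorem, $C_f$ is the complex of relative forms defined outside the critical locus. Likewise, the cochain complex of $\fk$ with values in the local ring of $\fp\times_\fc B$ is the complex of relative forms defined outside the critical locus of that space over $B$. Both spaces are locally products of $\fs_e\times_\fc B$ and a ball. By the Poincar\'e lemma, the two complexes are homotopy equivalent over $\OO_{B,0}$.

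Proposition \ref{P:free} now shows that $H^p(C_f/\fm_B^kC_f)\to H^p(C_L)$ is onto for all $k$ and $p$. By Nakayama's lemma, $d$ vanishes modulo $\fm_B^k$ for all $k$, so $d=0$.

For the inequality, let $\mathfrak a\subset\C^n$ be the space of combinations of the $X_i$ which vanish at the origin. Evaluating cochains at the origin and restricting them to $\mathfrak a$ defines a map $H^p(C_L)\to\bigwedge^p\mathfrak a^*$. It is onto, because constant cochains are cocycles.
\end{proof}

\section{Proof of the main theorem}

Put $\fp_B=\fp\times_\fc B$. A \emph{Lax structure} on an open set $U\subset M$ is a holomorphic principal $K$-bundle $P\to U$, together with an equivariant map $\phi:P\to\fp$ lying over $\kappa\circ f$, such that $P\to\fp_B$ is a smooth morphism.

Since $\fp^\circ=K\times^N\fh^\circ$, a Lax structure outside $f^{-1}(\Sigma)$ is the same thing as a principal $N$-covering which lifts the $W$-covering induced by $\fh^\circ\to\fc^\circ$. We construct such a covering and extend it, first to $M\setminus Z$ and then across $Z$. We begin with the uniqueness of extensions.

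\begin{lemma}\label{L:unique}
Given two Lax structures on $U$, any isomorphism between them outside $f^{-1}(\Sigma)$ extends to $U$.
\end{lemma}
\begin{proof}
Locally we have two maps $\phi_1,\phi_2:U\to\fp$ and a holomorphic map $k:U\setminus f^{-1}(\Sigma)\to K$ with $k\phi_1=\phi_2$. As $K$ is affine, it suffices to extend $k$ at a general point $x$ of $f^{-1}(\Sigma)$. There $f$ is a submersion, so the $\phi_i(x)$ are regular.

By Kostant's theorems \cite{Ko}, there is a holomorphic germ $\gamma$ at $x$, with values in $G$, such that $\gamma\phi_1=\phi_2$. Moreover, the centralisers of $\phi_1$ in $G$ form a smooth family $J$ of commutative algebraic groups. Outside $f^{-1}(\Sigma)$ they are tori, on which $\theta$ acts by inversion. The section $\zeta=\gamma^{-1}k$ of $J$ therefore satisfies
$$\zeta^2=\zeta\,\theta(\zeta)^{-1}=\gamma^{-1}\theta(\gamma),$$
which is holomorphic at $x$. For some $r\ge1$, the value of $\zeta^{2r}$ at $x$ lies in the identity component of $J_x$. This group is divisible, and the $2r$-th power map of $J$ is \'etale. Hence $\zeta=\zeta_0\tau$, where $\zeta_0$ is holomorphic at $x$ and $\tau$ has finite order.

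Let $y\in\fh$ lie over $\kappa(f(x))$. After a holomorphic conjugation in $G$, the map $\phi_1$ takes values in the Lie algebra of the centraliser $G_y$. The section $\tau$ corresponds to an element of $T$ fixed by the local monodromy. By Proposition \ref{P:roots}(3), this monodromy is the product $s_1\cdots s_d$ of the reflections in a system of simple roots $a_1,\dots,a_d$ of $G_y$.

The coroots $a_i^\vee$ are part of a basis of $Q$. So the equation $s_1\tau=s_2\cdots s_d\tau$ forces $a_1(\tau)=1$, and by induction $a_i(\tau)=1$ for all $i$. Thus $\tau$ is a constant central element of $G_y$, and $k=\gamma\zeta_0\tau$ is holomorphic at $x$.
\end{proof}

\begin{lemma}\label{L:exist}
Near the origin, $M\setminus Z$ carries a Lax structure.
\end{lemma}
\begin{proof}
\emph{The covering.} By \eqref{E:MV} we have a homomorphism
$$\nu:\pi_1(V')\to Q/2Q=T[2].$$
On each curve $F_j$ it is induced by $\nu_j$. These curves generate $H_1(V')$, so $\nu$ is equivariant for the monodromy.

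Choose a section $s:B\to E$ through a smooth point $x_0\neq0$ of $L'$, shrinking $B$ if necessary. Then
$$\pi_1(E\setminus f^{-1}(\Sigma^+))=\pi_1(V')\rtimes\pi_1(B\setminus\Sigma^+).$$
A Kostant section composed with $\kappa$ gives a homomorphism $\rho_0:\pi_1(B\setminus\Sigma)\to N$ which lifts the monodromy in $W$. Together, $\nu$ and $\rho_0$ define a homomorphism $\rho$ from the semidirect product to $N$.

A fibre over $\Sigma^+\setminus\Sigma$ is a complete intersection surface with isolated singularities, so it is normal. It is also connected, being a limit of connected fibres, and hence it is irreducible. So every divisor in $f^{-1}(\Sigma^+)$ which is not contained in $f^{-1}(\Sigma)$ has a meridian lying in $s(B)$, and $\rho$ is trivial on this meridian. Therefore $\rho$ defines an $N$-covering of $E\setminus f^{-1}(\Sigma)$.

\emph{Local models.} Near each $x\in L'\setminus\{0\}$ there is a Lax structure whose covering restricts to $\nu$ on the local fibres. If $x$ is a smooth point of $L$, use a Kostant section. If $x$ is singular, use \eqref{E:normal}, Lemma \ref{L:period}(1), Proposition \ref{P:roots}(1) and Proposition \ref{P:sub}. They map a neighbourhood of $x$ to a slice at an element which is subregular in one simple factor of $\fg$ and regular in the others. The translates of these structures by $K_\theta$ have the same property, by the second assertion of Proposition \ref{P:sub}.

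\emph{Propagation.} Call a point \emph{good} if, near it, our covering comes from a Lax structure defined on a whole neighbourhood of it in $M$. The point $x_0$ is good by construction, and the good points form an open set.

Let $x\in L'\setminus\{0\}$ be a limit of good points of $L'$. Take a Milnor neighbourhood of $x$ in $M'$ on which a local model is defined. It contains a good point $x'$ which is smooth on $L'$. Near $x'$, any Lax structure can be conjugated into a Kostant section, so it is determined by the regular nilpotent $K$-orbit of its value at $x'$. After translation by $K_\theta$, the local model therefore agrees with our covering near $x'$.

The two coverings differ by a torsor under the local system $T[2]$. This torsor is trivial on the local fibre and on a section through $x'$. After shrinking the base, these generate the fundamental group of the complement of $f^{-1}(\Sigma)$ in the Milnor neighbourhood. So the torsor is trivial and $x$ is good. The set $L'\setminus\{0\}$ is connected, because $L'$ is a complete intersection surface. Hence all its points are good.

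\emph{From $M'$ to $M$.} The local fundamental group of the complement of a hypersurface is unchanged by restriction to a general linear subspace of dimension at least three (\cite{HL}). Near the origin, our covering thus extends to $M\setminus f^{-1}(\Sigma)$. The points of $L'\setminus\{0\}$ remain good, since $M$ is there the product of $M'$ and a ball.

The flows are isotopies preserving $f$. They lift to the covering, so they carry good points to good points. By Lemma \ref{L:crit}(2), every point of $M\setminus Z$ near the origin is good. By Lemma \ref{L:unique}, the local extensions glue.
\end{proof}

It remains to cross $Z$. Let $\iota:M\setminus Z\to M$ be the inclusion. Since $Z$ has codimension at least $4$, we can use two classical facts (\cite{FG,ST}):
\begin{itemize}
\item $\iota_*\OO=\OO$ and $R^1\iota_*\OO=R^2\iota_*\OO=0$;
\item for every vector bundle $\mathcal E$ on $M\setminus Z$, the sheaves $\iota_*\mathcal E$ and $R^1\iota_*\mathcal E$ are coherent.
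\end{itemize}
Let $(P,\phi)$ be the structure of Lemma \ref{L:exist}, and $\fg_P=\fk_P\oplus\fp_P$ the associated bundles.

The complete intersection $\fp_B$ is smooth along the image of $P$, so $(d\chi,-d\kappa)$ is onto there. It follows that $d\kappa$ identifies $\MM$ with the cokernel of $d\chi$. The kernel of $d\chi$ is $\fk_P$, as this holds outside the set $S$ of codimension two. We obtain an exact sequence on $M\setminus Z$:
\begin{equation}\label{E:res}
0\to\fk_P\xrightarrow{[\,\cdot\,,\phi]}\fp_P\xrightarrow{d\chi}\OO^m\to\MM\to0 .
\end{equation}
The resolution of Lemma \ref{L:crit}(1) and the first fact give $\MM=\iota_*\iota^*\MM$. So the map $\OO^m\to\MM$ extends to $M$. It is onto, because its composite with $d\kappa$ is the projection $\OO^n\to\MM$. Its kernel $\mathcal J$ thus has a free resolution
$$0\to\mathcal E_1\to\mathcal E_0\to\mathcal J\to0$$
near the origin.

\begin{lemma}
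The bundle $P$ is trivial near the origin.
\end{lemma}
\begin{proof}
On $M\setminus Z$, the complex $\fk_P\to\fp_P$ is quasi-isomorphic to $\mathcal E_1\to\mathcal E_0$. Dualising with the Killing form, the complex $\fp_P\to\fk_P$ defined by $\ad\phi$ is quasi-isomorphic to $\mathcal E_0^*\to\mathcal E_1^*$. Place these complexes in degrees $0$ and $1$. By the first fact, $R^2\iota_*$ vanishes on both. Hence the two maps
$$R^1\iota_*\fk_P\to R^1\iota_*\fp_P,\qquad R^1\iota_*\fp_P\to R^1\iota_*\fk_P$$
are onto. In other words, $\ad\phi$ is surjective on $H=(R^1\iota_*\fg_P)_0$.

The non-leading coefficients of the characteristic polynomial of $\ad\phi$ are invariants of positive degree. They are therefore holomorphic functions on $M$ vanishing at the origin. The Cayley--Hamilton theorem gives $H=\fm_{M,0}H$. By the second fact $H$ is finitely generated, so $H=0$.

The Atiyah class of $P$ lies in $H^1(M\setminus Z,\Omega^1\otimes\fk_P)$, and $\Omega^1$ is trivial. After shrinking $M$, this class vanishes and $P$ has a holomorphic connection. Take a faithful representation $K\subset GL_d$, with associated bundle $\mathcal E$. The coherent sheaf $\iota_*\mathcal E$ inherits a holomorphic connection, so it is locally free. In a trivialisation, $P$ is given by a holomorphic map $M\setminus Z\to GL_d/K$. The target is affine because $K$ is reductive, so this map extends to $M$. Thus $P$ extends to $M$, and it is trivial near the origin.
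\end{proof}

We may now regard $\phi$ as a map $M\setminus Z\to\fp$. It extends to $M$, and $e=\phi(0)$ is nilpotent since $\kappa(0)=0$. By \eqref{E:res}, there are unique maps $A_i$ on $M\setminus Z$ with $X_i(\phi)=[A_i,\phi]$. They extend as well.

Since $R^1\iota_*\OO=0$ and $\mathcal J=\iota_*\iota^*\mathcal J$, the sequence \eqref{E:res} extends to a free resolution of $\MM$ on $M$. The triple $(A,d\phi,d\kappa)$ maps the resolution of Lemma \ref{L:crit}(1) to this one and induces the identity of $\MM$. It is therefore a homotopy equivalence, and it remains one when evaluated at any point $x$. Comparing the homology at the two ends gives assertion (3). At the origin, the exactness of its cone reads
$$0\to\C^n\to T_0M\oplus\fk\to T_0B\oplus\fp\to T_0\fc\to0 .$$
This says that $\fp_B$ is smooth at $(e,0)$ and that $K\times M\to\fp_B$ is a submersion at $(1,0)$.

Finally, $K\times\fs_e\to\fp$ is a submersion at $(1,e)$. After conjugation by a holomorphic germ with values in $(K,1)$, the map $\phi$ therefore takes its values in $\fs_e$. The properties just obtained are preserved. Near $(e,0)$, the space $\fp_B$ is the product of $\fs_e\times_\fc B$ and a ball with tangent space $[\fk,e]$. Hence $\fs_e\times_\fc B$ is smooth and $(\phi,f)$ is a submersion onto it. Its relative dimension is $n-\dim\fk^e$, which is the rank of $df(0)$ by (3). The theorem is proved. \qed

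\end{document}
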